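\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\hat{\mathbb E}}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}

\title{A direct proof of well-posedness for\\ multi-dimensional $G$-BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Liu's existence and uniqueness theorem for systems of backward SDEs driven by $G$-Brownian motion with diagonal Lipschitz generators. It uses no earlier result on $G$-BSDEs with a generator, not even the scalar existence theorem. An explicit predictor--corrector construction, based on the $G$-martingale decomposition, produces approximate solutions. They converge by an estimate that reduces to the classical Girsanov theorem.
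\end{abstract}

\section{The theorem, earlier proofs, and what is new}

Let $B$ be the canonical process on $\Omega_T=C_0([0,T];\R^d)$, with filtration $(\cF_t)$. Let $G$ be a monotone sublinear function on symmetric matrices that is non-degenerate: for some $\underline\sigma>0$, we have $G(\gamma)-G(\gamma')\ge\frac12\underline\sigma^2\operatorname{tr}(\gamma-\gamma')$ whenever $\gamma\ge\gamma'$. Write $\E$ and $\E_t$ for Peng's $G$-expectation and conditional $G$-expectation \cite{Peng}, and put $\|X\|_p=(\E|X|^p)^{1/p}$.

The space $L^p_G(\Omega_t)$ is the completion under $\|\cdot\|_p$ of $L_{ip}(\Omega_t)$, the bounded Lipschitz functions of finitely many $B_s$, $s\le t$. An \emph{elementary} process is a finite sum $\sum_k\chi_k1_{[t_k,t_{k+1})}$ with $\chi_k\in L_{ip}(\Omega_{t_k})$. The spaces $M^p_G$, $H^p_G$, $N^p_G$ are the completions of the elementary processes under the respective norms
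\[
\Big\|\Big(\int_0^T|X_s|^pds\Big)^{1/p}\Big\|_p,\qquad
\Big\|\Big(\int_0^T|X_s|^2ds\Big)^{1/2}\Big\|_p,\qquad
\Big\|\int_0^T|X_s|\,ds\Big\|_p .
\]
The space $S^p_G$ is the completion under $\|\sup_t|X_t|\|_p$ of the processes $h(t,B_{t_1\wedge t},\dots,B_{t_k\wedge t})$ with $h$ bounded and Lipschitz. Finally, $\cA^p_G$ is the set of non-increasing $G$-martingales $K$ with $K_0=0$ and $K_T\in L^p_G(\Omega_T)$. For vectors, membership in these spaces and the operator $\E_t$ are understood componentwise.

\begin{theorem}[Liu {\cite[Theorem 3.5]{Liu}}]
Let $\beta>1$ and $\xi\in L^\beta_G(\Omega_T;\R^n)$. For $1\le l\le n$, let $f^l,g^l_{ij}:[0,T]\times\Omega_T\times\R^n\times\R^d\to\R$ belong to $M^\beta_G$ for each fixed $(y,z)$, and suppose that
\[
|f^l(t,y,z)-f^l(t,y',z')|+\sum_{i,j}|g^l_{ij}(t,y,z)-g^l_{ij}(t,y',z')|\le L(|y-y'|+|z-z'|).
\]
Then for every $\alpha\in(1,\beta)$ the system
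\[
Y^l_t=\xi^l+\int_t^T\! f^l(s,Y_s,Z^l_s)ds+\sum_{i,j}\int_t^T\! g^l_{ij}(s,Y_s,Z^l_s)d\langle B^i,B^j\rangle_s-\int_t^T\! Z^l_sdB_s-(K^l_T-K^l_t),
\]
$1\le l\le n$, has a unique solution $(Y,Z,K)\in S^\alpha_G\times H^\alpha_G\times\cA^\alpha_G$. Moreover, $Y\in M^\beta_G$.
\end{theorem}

\paragraph{Earlier proofs.}
Generators independent of $z$ can be treated by Picard iteration \cite{Peng}. The difficulty is the dependence on $z$. Because of $K$, the standard estimate bounds a difference of $Z$'s only by the square root of the difference of $Y$'s, so it gives no contraction.

The simplest previous proof that I know has two layers. Hu, Ji, Peng and Song \cite{HJPS} prove the case $n=1$. They solve fully nonlinear PDEs containing the generator, using Krylov's regularity estimates. They then reach general data through several approximations, including a Galerkin scheme built from partitions of unity. Liu \cite{Liu} quotes this theorem and its a priori estimates, proves a contraction on short intervals, passes to the limit in $Y$, $Z$ and $K$, and patches the local solutions. Later work on systems \cite{HTW,LL} also starts from scalar equations, and the degenerate scalar theory \cite{HJL} again goes through PDEs.

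\paragraph{What is new.}
The contribution is the proof, which replaces both layers by one argument for all $n$. It rests on two observations.
\begin{enumerate}
\item Picard iteration need not converge. For bounded data, \emph{two} Picard steps on each interval of a grid of mesh $\tau$ solve the equation up to an error $O(\sqrt\tau)$, with no further regularity of the data (Proposition \ref{approx}).
\item To bound $Y^l_t-Y'^l_t$ from above, it suffices to work under one probability measure for which $K^l$ is constant after $t$. Under that measure the estimate is classical (Lemma \ref{key}).
\end{enumerate}
No PDE with a generator, partition of unity or local existence theorem is needed. We quote only the basic facts (A)--(C) below, none of which involves a generator. Fact (C) plays the role that It\^o's representation theorem plays for classical BSDEs; its published proof uses regularity of the $G$-heat equation.

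Some ingredients are known. Linearisation by a change of measure is classical \cite{EPQ}. Measures under which $K$ vanishes are used in \cite{HJ} and reflect the minimality condition of \cite{STZ2}. The estimate for $Z$ is the usual computation \cite{Song,HJPS}, which we include. Time discretisation has been used as a numerical method for $G$-BSDEs already known to be solvable \cite{JH}.

\section{Tools and notation}

\begin{itemize}
\item[(A)] \emph{Representation} \cite{DHP,Peng}. There is a weakly compact set $\cP$ of probability measures such that $\E X=\max_{P\in\cP}E_PX$ for all $X\in L^1_G(\Omega_T)$. Under each $P\in\cP$, $B$ is a continuous martingale with $d\langle B\rangle_t=a_t\,dt$ and $\underline\sigma^2I\le a_t\le\bar\sigma^2I$, where $\bar\sigma$ depends only on $G$. Also, $G$-integrals are $P$-a.s.\ the usual integrals, and $E_P[X|\cF_t]\le\E_tX$.
\item[(B)] \emph{Maximal inequality} \cite[Theorem 3.3, after scaling]{Song}. If $1\le\alpha<p$ and $X\in L^p_G(\Omega_T)$, then $\E[\sup_t\E_t|X|^\alpha]\le C_{\alpha,p}\|X\|_p^\alpha$.
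\item[(C)] \emph{Martingale decomposition} (\cite[Theorem 4.5]{Song}; see also \cite{STZ}). If $\zeta\in L^1_G(\Omega_T)$ is bounded, then $\E_t\zeta=\E\zeta+\int_0^tZ\,dB+K_t$, with $Z\in H^p_G$ and a continuous $K\in\cA^p_G$ for every $p>1$.
\end{itemize}
For other random variables $\E$ means $\sup_{P\in\cP}E_P$. Relations hold quasi-surely, that is, almost surely under every $P\in\cP$, unless a measure is specified. We always use continuous versions of $Y$, $K$ and $\E_\cdot\zeta$.

The process $\E_\cdot\zeta$ in (C) belongs to $S^p_G$. Indeed, for $\zeta\in L_{ip}(\Omega_T)$ it is a bounded uniformly continuous function of $(t,B_{t_1\wedge t},\dots,B_{t_k\wedge t})$, and (B) gives the general case.

To treat $f$ and $g$ together, put $A_t=(t,(\langle B^i,B^j\rangle_t)_{ij})$ and $\phi^l(t,y,z)=(f^l,(g^l_{ij})_{ij})(t,y,z^l)$ for $z\in\R^{n\times d}$. The drift of the system is then $\int\phi(s,Y_s,Z_s)\,dA_s$, and $|dA_t/dt|\le\kappa$ for a constant $\kappa\ge1$. The hypotheses of the theorem imply, for every $p\in(1,\beta]$,
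\begin{equation}\tag{H$_p$}
\xi\in L^p_G(\Omega_T),\quad \phi(\cdot,y,z)\in N^p_G,\quad
|\phi^l(t,y,z)-\phi^l(t,y',z')|\le L(|y-y'|+|z^l-z'^l|).
\end{equation}

The inclusions $S^p_G\subset M^p_G\subset N^p_G$ and $H^p_G\subset N^p_G$ are continuous. The maps $b\mapsto\int_0^\cdot b\,dA$ and $Z\mapsto\int_0^\cdot Z\,dB$ are bounded from $N^p_G$ and $H^p_G$ into $S^p_G$, as one checks on elementary processes. For uniformly bounded processes, convergence in $N^1_G$ implies convergence in every $N^p_G$. In particular, by truncating approximants, a bounded element of $N^1_G$ lies in every $N^p_G$.

\begin{lemma}\label{subst}
Let $\psi(t,\omega,x)$ be real-valued and $\lambda$-Lipschitz in $x\in\R^k$, with $\psi(\cdot,x)\in N^p_G$ for each $x$. If $X\in N^p_G$, then $\psi(\cdot,X)\in N^p_G$. The same holds for $M^p_G$.
\end{lemma}

\begin{proof}
By the Lipschitz bound we may assume that $X$ is elementary, hence bounded. If $F$ is a finite $\varepsilon$-net of its range, then $\min_{x\in F}\{\psi(t,x)+\lambda|X_t-x|\}$ is within $2\lambda\varepsilon$ of $\psi(t,X_t)$. Both spaces are closed under finite minima.
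\end{proof}

A \emph{$p$-quadruple} is an element $\Theta=(Y,Z,K,b)$ of $S^p_G\times H^p_G\times\cA^p_G\times N^p_G$ such that
\[
dY=-b\,dA+Z\,dB+dK .
\]
Under (H$_p$), its \emph{defect} is
\[
e_p(\Theta)=\|Y_T-\xi\|_p+\|b-\phi(\cdot,Y,Z)\|_{N^p_G}.
\]
By Lemma \ref{subst}, solutions of the system are exactly the quadruples with zero defect. We show that quadruples with small defect are close to each other, and then that they exist. For two quadruples we write $\delta Y=Y-Y'$, and so on.

\section{Approximate solutions are close to each other}

In this section $C$ depends only on $T,G,L,n,d$ and the exponents.

\begin{lemma}\label{key}
Let $p,q>1$, and let $\Theta,\Theta'$ be scalar $p$-quadruples with $|\delta b|\le L|\delta Z|+h$, where $h\ge0$. Fix $t$, and let $R\in L^q_G(\Omega_T)$ satisfy $R\ge|\delta Y_T|+\int_t^Th_s\,ds$. Then $|\delta Y_t|\le C(\E_tR^q)^{1/q}$.
\end{lemma}

\begin{proof}
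First let $P\in\cP$ be any measure with $K_T=K_t$ $P$-a.s. Since $K'$ is non-increasing, $P$-a.s.
\[
\delta Y_t\le\kappa R-X_T,\qquad\text{where}\quad X_s=\int_t^s\delta Z\,dB-\kappa L\int_t^s|\delta Z_u|\,du .
\]
Let $\theta=\kappa L\,a^{-1}\delta Z/|\delta Z|$, with $\theta=0$ where $\delta Z=0$. Let $D$ be the value at $T$ of the stochastic exponential of $\int_t^\cdot\theta\,dB$. As $\theta$ is bounded, $E_P[D^r|\cF_t]\le C_r$ for all $r\ge1$. By Girsanov's theorem $X$ is a local martingale under $D\cdot P$. It is a martingale because $\sup_s|X_s|\in L^p(P)$. H\"older's inequality and (A) now give
\[
\delta Y_t\le\kappa E_P[DR|\cF_t]\le C(\E_tR^q)^{1/q}\qquad P\text{-a.s.},
\]
with $C$ independent of $P$. So $\eta=(\delta Y_t-C(\E_tR^q)^{1/q})^+\in L^1_G(\Omega_t)$ vanishes under every such $P$.

Now use (A) to choose $P$ maximising $E_P[\eta+K_T-K_t]$. Since $K$ is a $G$-martingale,
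\[
E_P\eta+E_P[K_T-K_t]=\E[\eta+K_T-K_t]=\E\eta .
\]
But $E_P\eta\le\E\eta$ and $K_T-K_t\le0$. Hence $K_T=K_t$ $P$-a.s.\ and $\E\eta=E_P\eta=0$. Exchanging $\Theta$ and $\Theta'$ bounds $-\delta Y_t$.
\end{proof}

\begin{proposition}\label{stab}
Assume \textup{(H$_p$)} and let $1<\alpha<p$. For $p$-quadruples $\Theta,\Theta'$, put $e=e_p(\Theta)+e_p(\Theta')$. Let $e_0=\|\xi\|_p+\|\phi(\cdot,0,0)\|_{N^p_G}$ be the defect of the zero quadruple. Then
\begin{align}
\sup_t\|\delta Y_t\|_p+\|\delta Y\|_{S^\alpha_G}&\le Ce,\label{Y}\\
\|Y\|_{S^\alpha_G}+\|Z\|_{H^\alpha_G}+\|b\|_{N^\alpha_G}&\le C(e_p(\Theta)+e_0),\label{bound}\\
\|\delta Z\|_{H^\alpha_G}^2&\le Ce(e+e_0).\label{Z}
\end{align}
\end{proposition}

\begin{proof}
Put
\[
R_t=|\delta Y_T|+\int_0^T\big(|b-\phi(\cdot,Y,Z)|+|b'-\phi(\cdot,Y',Z')|\big)ds+L\int_t^T|\delta Y_s|\,ds .
\]
Because $\phi^l$ depends on $z$ only through $z^l$, Lemma \ref{key} applies to each component. It gives $|\delta Y_t|^q\le C\E_tR_t^q$ for $q=p$ and $q=\alpha$. With $q=p$ we get
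\[
\E|\delta Y_t|^p\le Ce^p+C\int_t^T\E|\delta Y_s|^pds .
\]
Gronwall's lemma yields $\sup_t\|\delta Y_t\|_p\le Ce$, and so $\|R_0\|_p\le Ce$. Taking $q=\alpha$ and using $R_t\le R_0$ and (B) completes \eqref{Y}.

Let $[\Theta]$ denote the left side of \eqref{bound}. The equation for $dY$ gives $\|K_T\|_\alpha\le C[\Theta]$. Fix a component and put $W=\sup_t|\delta Y_t|$. Under each $P\in\cP$, It\^o's formula for $(\delta Y)^2$ gives
\[
\underline\sigma^2\int_0^T|\delta Z|^2ds\le W\Big(W+2\kappa\int_0^T|\delta b|\,ds+2|K_T|+2|K'_T|\Big)+2\Big|\int_0^T\delta Y\,\delta Z\,dB\Big| .
\]
Raise this to the power $\alpha/2$ and take expectations. By the Burkholder--Davis--Gundy inequality, the stochastic integral may then be replaced by $CW(\int_0^T|\delta Z|^2ds)^{1/2}$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{energy}
\|\delta Z\|_{H^\alpha_G}^2\le C\|\delta Y\|_{S^\alpha_G}([\Theta]+[\Theta']).
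\end{equation}
Take $\Theta'=0$, so that $e=e_p(\Theta)+e_0$. By \eqref{Y} and the Lipschitz bound, $[\Theta]\le C(e+\|Z\|_{H^\alpha_G})$. By \eqref{Y} and \eqref{energy}, $\|Z\|^2_{H^\alpha_G}\le Ce[\Theta]$. Together these give \eqref{bound}. For general $\Theta'$, inserting \eqref{Y} and \eqref{bound} into \eqref{energy} gives \eqref{Z}.
\end{proof}

\section{Approximate solutions exist}

\begin{proposition}\label{approx}
Under \textup{(H$_\beta$)} there are $\beta$-quadruples with arbitrarily small defect $e_\beta$.
\end{proposition}

\begin{proof}
\emph{Step 1: bounded data.} Suppose that $|\xi|\le c$ and $\kappa|\phi|\le c$. Let $\tau=T/m$ and $t_k=k\tau$. We define $b$ backwards in time, one interval at a time, and set
\[
Y_t=\E_t\Big[\xi+\int_t^Tb\,dA\Big].
\]
Once $b$ is defined on $[t_{k+1},T)$, the bounded variable $Y_{t_{k+1}}$ is known. Decompose the \emph{predictor} $\tilde Y_t=\E_t[Y_{t_{k+1}}]$ by (C) as $d\tilde Y=\tilde Z\,dB+d\tilde K$, and put
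\[
b_t=\phi(t,\tilde Y_t,\tilde Z_t),\qquad t_k\le t<t_{k+1}.
\]
Each piece of $b$ is bounded and, by Lemma \ref{subst}, lies in every $N^p_G$. Finally apply (C) to $\zeta=\xi+\int_0^Tb\,dA$. Since $Y_t=\E_t\zeta-\int_0^tb\,dA$, this gives $\Theta=(Y,Z,K,b)$, which is a $p$-quadruple for every $p>1$ and has $Y_T=\xi$.

To estimate its defect, fix a component and $P\in\cP$. On $[t_k,t_{k+1}]$ put $U=Y-\tilde Y$ and $V=Z-\tilde Z$. There $Y_t=\E_t[Y_{t_{k+1}}+\int_t^{t_{k+1}}b\,dA]$, so
\[
|U|\le c\tau,\qquad U_{t_{k+1}}=0,\qquad dU=-b\,dA+V\,dB+dK-d\tilde K .
\]
Let $\Delta_k=E_P[K_{t_k}-K_{t_{k+1}}]$ and $\tilde\Delta_k=E_P[\tilde K_{t_k}-\tilde K_{t_{k+1}}]$ be the expected total variations of $K$ and $\tilde K$ on this interval. Integrating $dU$ and taking expectations gives $\tilde\Delta_k\le\Delta_k+2c\tau$. It\^o's formula for $U^2$ then gives
\[
\underline\sigma^2E_P\int_{t_k}^{t_{k+1}}|V|^2ds\le2c\tau(c\tau+\Delta_k+\tilde\Delta_k)\le2c\tau(3c\tau+2\Delta_k).
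\]
The $\Delta_k$ telescope: $\sum_k\Delta_k=-E_PK_T=\E\zeta-E_P\zeta\le2c(1+T)$. Summing over $k$ and taking the supremum over $P$, we obtain
\[
\underline\sigma^2\,\E\int_0^T|V|^2ds\le2c^2(4+7T)\,\tau .
\]
Returning to vectors, $|b-\phi(\cdot,Y,Z)|\le C(|U|+|V|)$ is therefore $O(\sqrt\tau)$ in $N^1_G$. The left side is also bounded by $2c$. Hence $e_p(\Theta)\to0$ as $m\to\infty$, for every $p>1$.

\emph{Step 2: truncation.} Replace $\xi$ by some $\xi'\in L_{ip}(\Omega_T)$, and $\phi$ by $\phi-\phi(\cdot,0,0)+\psi$ with $\psi$ elementary. This changes the defect $e_\beta$ of every quadruple by at most $\|\xi-\xi'\|_\beta+\|\phi(\cdot,0,0)-\psi\|_{N^\beta_G}$, which can be made arbitrarily small. So we may assume that $\xi$ and $\phi(\cdot,0,0)$ are bounded.

For $r\ge1$, let $\phi_r$ be $\phi$ with each entry truncated to $[-r,r]$. Then $(\xi,\phi_r)$ satisfies (H$_p$) for every $p$, with the same $L$. Also $|\phi_r|\le|\phi|$ and $|\phi-\phi_r|\le|\phi|^2/r$. Step 1 provides $\Theta^r$ whose defect $e_{3\beta}$ relative to $(\xi,\phi_r)$ is at most $1/r$. By \eqref{bound} with $p=3\beta$ and $\alpha=2\beta$, the pairs $(Y^r,Z^r)$ are bounded in $S^{2\beta}_G\times H^{2\beta}_G$, uniformly in $r$. So the defect relative to $(\xi,\phi)$ satisfies
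\[
e_\beta(\Theta^r)\le\frac1r+\frac Cr\Big\|\int_0^T\big(1+|Y^r_s|^2+|Z^r_s|^2\big)ds\Big\|_\beta=O(1/r).\qedhere
\]
\end{proof}

\section{Proof of the theorem}

Fix $\alpha\in(1,\beta)$. By Proposition \ref{approx}, choose $\beta$-quadruples $\Theta^m$ with $e_\beta(\Theta^m)\to0$. By \eqref{Y} and \eqref{Z}, $(Y^m,Z^m)$ converges to some $(Y,Z)$ in $S^\alpha_G\times H^\alpha_G$. It follows that $Y_T=\xi$ and that $b^m\to\phi(\cdot,Y,Z)$ in $N^\alpha_G$. Hence $K^m$ converges in $S^\alpha_G$ to
\[
K=Y-Y_0+\int_0^\cdot\phi(s,Y_s,Z_s)\,dA_s-\int_0^\cdot Z\,dB .
\]
The limit is non-increasing. It is a $G$-martingale because $\E_t$ is continuous on $L^1_G(\Omega_T)$. Thus $(Y,Z,K)$ is a solution.

Each $Y^m$ lies in $S^\beta_G\subset M^\beta_G$, and $\|X\|_{M^\beta_G}\le T^{1/\beta}\sup_t\|X_t\|_\beta$. So \eqref{Y} also shows that $(Y^m)$ is Cauchy in $M^\beta_G$, and $Y\in M^\beta_G$.

Two solutions in $S^\alpha_G\times H^\alpha_G\times\cA^\alpha_G$ are $\alpha$-quadruples with zero defect. Proposition \ref{stab}, with exponents $1<\alpha'<\alpha$, shows that they have the same $Y$ and $Z$. The equation then gives the same $K$. \qed

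\begin{remark}
For comparison with \cite{Liu} on equal terms, suppose that the scalar existence theorem of \cite{HJPS} is granted. Existence for systems then follows from Lemmas \ref{subst} and \ref{key} alone. For $U\in M^\beta_G$, let $\Gamma(U)^l$ be the $Y$-part of the scalar solution with terminal value $\xi^l$ and generator $\phi^l(s,U_s,\cdot)$. Replacing $\xi$ and $\phi(\cdot,U,0)$ by bounded approximations, as in Step 2, gives solutions in $S^\beta_G$. These converge to $\Gamma(U)$ in the norm $\sup_t\|\cdot\|_\beta$ by Lemma \ref{key}, so $\Gamma(U)\in M^\beta_G$. The same lemma gives
\[
\E|\Gamma(U)_t-\Gamma(U')_t|^\beta\le C\,\E\int_t^T|U_s-U'_s|^\beta ds .
\]
By iteration, $\Gamma^k$ has Lipschitz constant at most $((CT)^k/k!)^{1/\beta}$ on $M^\beta_G$. So $\Gamma$ has a fixed point, and the corresponding scalar solutions solve the system on $[0,T]$.
\end{remark}

\end{document}
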